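\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, bm, enumerate}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Incidence varieties of $k$-canonical divisors]{Rigidity and extremality of incidence varieties\\ of $k$-canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Moduli of curves with differentials, incidence varieties, pseudo-effective cones of cycles, Teichm\"uller curves}

\begin{abstract}
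The $k$-differentials vanishing at $n$ marked points form a cycle of codimension $n$ in the projectivized $k$-th Hodge bundle. In genus at least three, we prove that this cycle is rigid and extremal in the pseudo-effective cone for every $k$ and every $n$. In genus two we determine when each property holds; both fail for $k\geq 3$. This answers two questions of Gheorghita and Tarasca. We also treat zeros of higher multiplicity in an explicit range.
\end{abstract}

\maketitle

\section{Introduction}

Asking a $k$-canonical divisor to pass through the marked points of a pointed curve gives natural cycles in the moduli space of such divisors. We determine which of these cycles are rigid and which are extremal.

To set the notation, let $g\geq 2$ and let $\E^k_{g,n}$ be the pull-back to $\ov{\M}_{g,n}$ of the $k$-th Hodge bundle on $\ov{\M}_g$, whose fiber at a complex stable curve $C$ is $H^0(C,\omega_C^{k})$. Let $\P\E^k_{g,n}$ be its bundle of lines. For $1\leq n\leq k(2g-2)$, the \textit{incidence variety}
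\[
\H^k_{g,n}:=\left\{(C,P_1,\dots,P_n,\mu) \;\big|\; C \text{ is smooth and } \mu(P_1)=\dots=\mu(P_n)=0\right\}
\]
has codimension $n$ in $\P\E^k_{g,n}$. For larger $n$ it is empty. An effective cycle $Y$ of codimension $n$ is \textit{extremal} if its class spans an extremal ray of the pseudo-effective cone $\ov{\mathrm{Eff}}^n$. It is \textit{rigid} if its support contains that of every effective cycle numerically equivalent to a multiple of $Y$.

Gheorghita and Tarasca used the divisor $\ov{\H}^k_{g,1}$ to compute the classes of loci of $k$-canonical divisors through Brill-Noether special points, and proved that it is rigid and extremal when $k\in\{1,2\}$ \cite[Thm.~2]{GT}. They asked whether this remains true for $k\geq 3$, and whether, for $k\in\{1,2\}$, it remains true for $n\geq 2$. Our main result answers both questions and covers all the other cases:

\begin{thm}
\label{thm:main}
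Let $k\geq 1$ and $1\leq n\leq k(2g-2)$.
\begin{enumerate}[(i)]
\item For $g\geq 3$, the cycle $\ov{\H}^k_{g,n}$ is rigid and extremal in $\ov{\mathrm{Eff}}^n\big(\P\E^k_{g,n}\big)$.
\item For $g=2$, it is rigid if and only if $k\leq 2$, and it is extremal if and only if $k=1$ or $(k,n)=(2,1)$.
\end{enumerate}
\end{thm}

The method applies to multiple zeros as well. For a tuple $\bm{m}=(m_1,\dots,m_n)$ of positive integers with sum $|\bm{m}|\leq k(2g-2)$, let $\H^k_{g,\bm{m}}\subset \P\E^k_{g,n}$ be the locus where $C$ is smooth and $\mu$ has order at least $m_i$ at each $P_i$. The classes of these loci are studied in \cite{GT2}. Put
\[
a_2(m):=2m+1, \qquad\qquad a_k(m):=2+\left\lfloor \frac{3(m-1)}{k}\right\rfloor \quad\text{for $k\geq 3$}.
\]

\begin{thm}
\label{thm:mult}
Let $g\geq 3$ and $k\geq 2$. Assume that
\begin{equation}
\label{eq:range}
\sum_i a_k(m_i)\leq 3g-4,
\end{equation}
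where all but one of the entries equal to $1$, if there are any, are omitted from the sum. Then $\ov{\H}^k_{g,\bm{m}}$ is rigid and extremal in $\ov{\mathrm{Eff}}^{|\bm{m}|}\big(\P\E^k_{g,n}\big)$.
\end{thm}

For instance, when $k\geq 3$ this covers a single zero of any order up to $\lceil k(g-5/3)\rceil$.

Earlier extremality results in the projectivized Hodge bundles \cite{Chen13, Ghe, GT, Chen22} concern divisors, either in the bundle or in a stratum, with $k\leq 2$. They use dense collections of Teichm\"uller curves, following Chen \cite{Chen13}. As he remarks in \cite{Chen22}, the method does not carry over directly to $k\geq 3$, since $k$-differentials then do not generate Teichm\"uller curves.

Our approach is to let the Teichm\"uller curves be generated by an auxiliary quadratic differential, unrelated to $\mu$, which has \textit{multiple} zeros at the marked points. Along such curves, the jets of $k$-differentials at the marked points have the smallest slopes among the quotients of $\E^k_{g,n}$. When $g\geq 3$, these curves are dense in $\ov{\M}_{g,n}$, and they yield in \S\ref{sec:test} a linear form which is negative on the incidence variety and nonnegative on every other subvariety. The filtrations by vanishing order that we use go back to Yu and Zuo \cite{YZ}; see also \cite{CM2, CY}. The relation between slopes and effective cycles is modeled on the description of the cones of projective and Grassmann bundles over a curve in \cite{Ful, BHP}.

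In \S\ref{sec:extremality} we add simple zeros by induction along the forgetful maps. This strategy is due to Chen and Tarasca \cite{CT}, and Mullane applied it to strata in $\ov{\M}_{g,n}$ \cite{Mul}. Here we run it with limits of effective cycles. In \S\ref{sec:genus2} we treat genus two, where the hyperelliptic involution makes the incidence varieties move.

Unlike Theorem \ref{thm:main}, Theorem \ref{thm:mult} is not a classification. We do not know whether \eqref{eq:range} can be dropped when $\H^k_{g,\bm{m}}$ is irreducible, and our argument does not treat multiple zeros for $k=1$.

\section{Background on effective cycles and Teichm\"uller curves}
\label{sec:background}

We write $X_n:=\P\E^k_{g,n}$ and $\eta:=c_1(\OO_{X_n}(-1))$. The cotangent line bundle at the $i$-th marked point is $\LL_i$, its class is $\psi_i$, and $\omega_i$ is the pull-back of $\psi_1$ from $\ov{\M}_{g,1}$ by the map remembering only $P_i$. Cycles have real coefficients, and classes are taken modulo numerical equivalence.

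\subsection{Exceptional subvarieties}
The degree with respect to an ample class is positive on every nonzero pseudo-effective class. This is \cite[Thm.~1.4]{FL}, applied on a smooth projective finite cover of the stack in question \cite{KV}. Hence the classes of a sequence of effective cycles are bounded, or tend to zero, if and only if the same holds for their degrees.

We call an irreducible subvariety $Y\subset X_n$ \textit{exceptional} if there is a linear form $\Phi$ on numerical classes such that $\Phi(Y)<0$, while $\Phi(Z)\geq 0$ for every other irreducible subvariety $Z$ of the same dimension.

\begin{lemma}
\label{lem:exceptional}
An irreducible subvariety $Y$ is exceptional if and only if, for every sequence of effective cycles $Z_l$ with $[Z_l]\to [Y]$, the coefficient $t_l$ of $Y$ in $Z_l$ tends to $1$. In this case $[Z_l-t_lY]\to 0$, and $Y$ is rigid and extremal.
\end{lemma}

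\begin{proof}
If $Y$ is exceptional, then $\Phi(Z_l)\geq t_l\,\Phi(Y)$ gives $\liminf t_l\geq 1$, and comparing degrees gives $\limsup t_l\leq 1$. Conversely, the condition on sequences keeps $[Y]$ outside the closed convex cone spanned by the other subvarieties, so a linear form separates it from that cone.

A constant sequence shows that $Y$ is the only effective cycle in its class, so $Y$ is rigid. If $[Y]=\alpha+\alpha'$ with $\alpha,\alpha'$ pseudo-effective, approximate both summands by effective cycles and apply the condition to the sums. The parts not supported on $Y$ have degrees tending to zero. Thus $\alpha$ and $\alpha'$ are multiples of $[Y]$.
\end{proof}

\subsection{Teichm\"uller curves}
\label{sec:teich}
Let $e\in\{1,2\}$, and consider a projectivized stratum of holomorphic $e$-differentials with labeled zeros of orders $a_1,\dots,a_z\geq 1$. We use the following facts from \cite{Mol}, \cite[\S\S3--4]{CM1} and \cite[\S4]{CM2}.

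The Teichm\"uller curves are dense in the stratum. Each of them has a finite cover whose smooth completion $B$ carries a family $f\colon\mathcal{X}\to B$ of stable curves of genus $g$, with disjoint sections $\sigma_1,\dots,\sigma_z$ avoiding the nodes, such that the generating differentials give an isomorphism
\begin{equation}
\label{eq:teich}
\omega_f^{e}\cong f^*\N\otimes\OO\Big(\sum_j a_j\sigma_j\Big), \qquad \nu:=\deg\N>0.
\end{equation}
When $e=1$, no fiber has a separating node. After a further cover, we assume that the line bundle $\N$ has a square root.

Intersecting \eqref{eq:teich} with $\sigma_j$ and with $\omega_f$ gives
\begin{equation}
\label{eq:psi}
\deg\sigma_j^*\omega_f=\frac{\nu}{a_j+e}, \qquad e\,c_1(\omega_f)^2=\nu\Big(2g-2+\sum_j\frac{a_j}{a_j+e}\Big).
\end{equation}
Map $B$ to $\ov{\M}_{g,n}$ using the first $n$ sections. The class $f_*(c_1(\omega_f)^2)+\sum_i\psi_i$ is ample on $\ov{\M}_{g,n}$ \cite{Cor}. By \eqref{eq:psi}, the classes $[B]/\nu$ coming from one stratum are therefore bounded. Since $\deg\eta=\nu$, the same is true of their lifts to $\P\E^e_{g,n}$.

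Suppose that these curves, or their lifts, are Zariski dense in an irreducible variety $Y$. For a closed subset $W\subsetneq Y$, consider the closure of the set $\{[B]/\nu : B\not\subset W\}$. These compact sets have the finite intersection property. We call a point $\beta$ of their intersection a \textit{limit class}. If a divisor class $h$ satisfies $B\cdot h\geq x\nu$ for all $B$ not contained in some closed $W\subsetneq Y$, then $\beta\cdot h\geq x$.

In this language, the proof of \cite[Thm.~2]{GT} gives:

\begin{lemma}
\label{lem:k12}
For $g\geq 2$ and $k\in\{1,2\}$, the divisor $\ov{\H}^k_{g,1}$ is exceptional.
\end{lemma}

\begin{proof}
The Teichm\"uller curves of $k$-differentials with simple zeros, one of them marked, are dense in $\ov{\H}^k_{g,1}$. A limit class $\beta$ is nonnegative on all other prime divisors. The class of $\ov{\H}^k_{g,1}$ is $k\psi_1-\eta$ (see \cite[Lemma 3.1]{GT}), so its intersection with $\beta$ is $-1/(k+1)$ by \eqref{eq:psi}.
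\end{proof}

\section{The incidence varieties and forgetful maps}
\label{sec:extremality}

The extremality statements rest on two propositions. The first is proved in \S\ref{sec:test}.

\begin{proposition}
\label{prop:base}
Let $g\geq 3$, $k\geq 2$ and $n\geq 1$. If $\bm{m}=(m_1,\dots,m_n)$ has at most one entry equal to $1$ and satisfies \eqref{eq:range}, then $\ov{\H}^k_{g,\bm{m}}$ is irreducible of codimension $|\bm{m}|$ and exceptional.
\end{proposition}

For the second, fix $\bm{m}'=(m_1,\dots,m_s)$ with $s\geq 0$, and set
\[
N:=k(2g-2)-|\bm{m}'|, \qquad Y_n:=\ov{\H}^k_{g,(\bm{m}',1^n)}\subset X_{s+n} \quad\text{for $0\leq n\leq N$}.
\]
Thus $Y_0=X_0$ when $s=0$.

\begin{proposition}
\label{prop:induction}
Assume that $N>2g$, or that $s=0$ and $(g,k)\neq(2,2)$. Then the $Y_n$ are irreducible of the same dimension. If $Y_1$ is exceptional, so are $Y_2,\dots,Y_N$.
\end{proposition}

We deduce the theorems first. For $k\geq 2$, put $c:=\min\{(k-1)/2,\,k/3\}$. The integer $a=a_k(m)$ is characterized by
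\begin{equation}
\label{eq:a}
\frac{k+m-1}{a+2}<c\leq\frac{k+m-1}{a+1},
\end{equation}
and it satisfies
\begin{equation}
\label{eq:ma}
m\leq (k-1)a/2.
\end{equation}
Indeed, \eqref{eq:ma} is clear for $k=2$. For $k\geq 3$, \eqref{eq:a} gives $m<k(a-1)/3+1\leq ka/3$.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
If no entry of $\bm{m}$ equals $1$, apply Proposition \ref{prop:base} and Lemma \ref{lem:exceptional}. Otherwise, let $\bm{m}'$ consist of the entries larger than $1$. Then $Y_1$ is exceptional by Proposition \ref{prop:base}. Since $a_k(1)\geq 2$, \eqref{eq:range} and \eqref{eq:ma} give $|\bm{m}'|\leq (k-1)(3g-6)/2$. Hence
\[
N\geq 2g-2+(k-1)(g+2)/2>2g,
\]
and Proposition \ref{prop:induction} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $g\geq 3$ and $k\geq 2$, apply Theorem \ref{thm:mult}, noting that $a_k(1)\leq 3<3g-4$. For $k=1$ and any $g\geq 2$, combine Lemma \ref{lem:k12} and Proposition \ref{prop:induction}. Lemma \ref{lem:k12} also covers $(g,k,n)=(2,2,1)$. The other cases in genus two are Propositions \ref{prop:moves} and \ref{prop:22}.
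\end{proof}

We turn to Proposition \ref{prop:induction}. Let $\pi_j\colon X_{s+n}\to X_{s+n-1}$ forget the point $P_{s+j}$, and let $\rho\colon X_{s+n}\to X_s$ forget the last $n$ points.

The step $n=2$ needs one more intersection number. Let $Z$ be an effective cycle on $X_{s+2}$ of dimension $\dim X_s-|\bm{m}'|$. Choose a general $(C,P_1,\dots,P_s)$ and, in the fiber of $X_s$ over it, a general linear space $\Lambda$ of dimension $|\bm{m}'|+1$. Then $Z$ meets $\rho^{-1}(\Lambda)$ properly, in an effective $1$-cycle. Let $\Gamma_Z$ be its push-forward to $C\times C$ by the last two points, and set
\[
\gamma(Z):=\Gamma_Z\cdot\Delta,
\]
where $\Delta$ is the diagonal.

\begin{lemma}
\label{lem:gamma}
The function $\gamma$ extends to a linear form on numerical classes. It vanishes on every pseudo-effective class $R$ with $\pi_{1*}R=\pi_{2*}R=0$.
\end{lemma}

\begin{proof}
One has $\gamma(Z)=Z\cdot\rho^*[\Lambda]\cdot\delta$, where $\delta$ is the pull-back, by the last two points, of the divisor of rational tails in $\ov{\M}_{g,2}$. This gives the first assertion. Let $f_1,f_2$ be the fiber classes on $C\times C$. Both classes $(2g+1)(f_1+f_2)\pm\Delta$ are nef: for the plus sign use $\Delta^2=2-2g$, and for the minus sign use that line bundles of degree $2g+1$ are very ample. Therefore
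\[
|\gamma(Z)|\leq \frac{2g+1}{2g-2}\; Z\cdot\rho^*[\Lambda]\cdot(\omega_{s+1}+\omega_{s+2}).
\]
This inequality persists for pseudo-effective classes. By the projection formula, its right side vanishes on $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:induction}]
Over $\M_{g,s}$, the variety $Y_0$ is a projective subbundle of codimension $|\bm{m}'|$, with fibers $|kK_C-\sum m_iP_i|$. The residual divisor $\mathrm{div}(\mu)-\sum m_iP_i$ is finite and flat of degree $N$ over this bundle, and $\H^k_{g,(\bm{m}',1^n)}$ is open in its $n$-th fiber power. So every component of $Y_n$ is generically finite over $Y_0$ and dominates it. On a general pointed curve the residual linear system is very ample, unless it is the canonical pencil in genus two. In both cases its general member is reduced and avoids $P_1,\dots,P_s$, and its monodromy is the full symmetric group \cite[Ch.~III, \S1]{ACGH}. Thus $Y_n$ is irreducible, and
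\[
\pi_{j*}Y_n=(N-n+1)\,Y_{n-1}.
\]

Let $n\geq 2$, assume that $Y_{n-1}$ is exceptional, and let $Z_l$ be effective cycles with $[Z_l]\to[Y_n]$. Write $Z_l=Z_l'+R_l$, where $Z'_l$ collects the components which every $\pi_j$ maps onto $Y_{n-1}$. Let $R_l^j$ collect the components which $\pi_j$ does not map onto $Y_{n-1}$. Lemma \ref{lem:exceptional}, applied to $\pi_{j*}Z_l/(N-n+1)$, gives $[\pi_{j*}R^j_l]\to 0$. Since $0\leq R_l\leq\sum_jR_l^j$ and $\rho$ factors through each $\pi_j$, we get
\begin{equation}
\label{eq:rest}
[\rho_*R_l]\to 0.
\end{equation}

A general point of a component of $Z_l'$ lies over a general point of $Y_0$. Its last $n$ marked points lie over points of the residual divisor, any $n-1$ of which are distinct. If $n\geq 3$, these points are pairwise distinct. Hence $Z'_l=t_lY_n$, and \eqref{eq:rest} gives $t_l\to 1$.

If $n=2$, there is one other possible component. It is the copy $D$ of $Y_1$ obtained by placing the last two points on a rational tail attached at the marked simple zero. So $Z_l'=t_lY_2+t_l'D$, with bounded nonnegative coefficients. Along a subsequence where $(t_l,t'_l)\to(t,t')$, the classes $[R_l]$ tend to the pseudo-effective class
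\[
R=(1-t)[Y_2]-t'[D].
\]
By \eqref{eq:rest}, $t'=(N-1)(1-t)$. It follows that $t\leq 1$ and $\pi_{1*}R=\pi_{2*}R=0$, so $\gamma(R)=0$ by Lemma \ref{lem:gamma}. Now $\Lambda\cap Y_0$ is a base-point-free pencil of residual divisors. Thus $\Gamma_D=\Delta$, while $\Gamma_{Y_2}$ does not contain $\Delta$. We obtain
\[
0=\gamma(R)=(1-t)\,\gamma(Y_2)+t'(2g-2), \qquad \gamma(Y_2)\geq 0.
\]
Hence $t'=0$ and $t=1$. In all cases, $Y_n$ is exceptional by Lemma \ref{lem:exceptional}.
\end{proof}

\section{Test curves}
\label{sec:test}

This section proves Proposition \ref{prop:base}. Throughout, $g\geq 3$ and $k\geq 2$.

\subsection{Quadratic differentials with prescribed zeros}
The next lemma supplies dense collections of test curves. It is the step which fails in genus two.

\begin{lemma}
\label{lem:dominant}
Let $a_1,\dots,a_n\geq 1$ with $\sum a_i\leq 3g-4$, and put $b:=4g-4-\sum a_i$. Marking the first $n$ zeros maps the stratum of quadratic differentials of type $(a_1,\dots,a_n,1^b)$ dominantly to $\M_{g,n}$.
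\end{lemma}

\begin{proof}
One has $b\geq g$. Over a dense open subset of $\M_{g,n}$, the systems $|2K_C-\sum a_iP_i|$ form a projective bundle of total dimension at least $2g-3+n+b$. Suppose that its general member has $b'$ distinct zeros besides the $P_i$.

A projectivized stratum with $z$ zeros has dimension $2g-2+z$ if it consists of squares of abelian differentials, and $2g-3+z$ otherwise \cite[Thm.~1.1]{BCGGM}. In the first case, $b\leq b'+1\leq b/2+1$, contradicting $b\geq g\geq 3$. In the second case, $b'\geq b$, so the general member has exactly the required type.
\end{proof}

\subsection{Slopes along a Teichm\"uller curve}
For a vector bundle $V$ on a smooth projective curve, $\mu_{\min}(V)$ denotes the least slope of a quotient bundle. It is nonnegative when $V$ is nef, and it is additive under tensor products \cite[\S6.4]{Laz}. For an extension, it is at least the smaller of the values on the two ends. A nonzero map from $V$ to a line bundle $L$ forces $\deg L\geq\mu_{\min}(V)$.

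Consider a family as in \eqref{eq:teich} with $e=2$ and $a_z=1$. For $\bm{u}=(u_1,\dots,u_z)$, put $F(\bm{u}):=f_*\,\omega_f^k(-\sum u_j\sigma_j)$.

\begin{lemma}
\label{lem:slope}
Assume that $0\leq u_j\leq (k-1)a_j/2$ for all $j$, and that $u_z=0$. Then $\omega_f^k(-\sum u_j\sigma_j)$ has no $H^1$ on any fiber, and
\[
\mu_{\min}\big(F(\bm{u})\big)\geq\nu\cdot\min\left\{\frac{k-1}{2},\ \frac{k+u_1}{a_1+2},\ \dots,\ \frac{k+u_z}{a_z+2}\right\}.
\]
\end{lemma}

\begin{proof}
Let $b_j:=\lfloor (k-1)a_j/2\rfloor$ for $j<z$, and $b_z:=\lfloor (k-2)/2\rfloor$, so that $\bm{u}\leq\bm{b}$. Set
\[
\mathcal{L}:=\omega_f^{k-1}\Big(-\sum_j b_j\sigma_j\Big)\otimes f^*\N^{-(k-1)/2}.
\]
We claim that $f_*(\omega_f\otimes\mathcal{L})$ is nef. If $k$ is odd, then $\mathcal{L}\cong\OO(\sigma_z)$, and this bundle is $f_*\omega_f$ by the residue theorem. If $k$ is even, then $\mathcal{L}^2\cong\OO(\sum_{a_j\text{ odd}}\sigma_j)$. The associated double cover of $\mathcal{X}$ is a family of stable curves, connected because it is branched along $\sigma_z$. Its Hodge bundle is $f_*\omega_f\oplus f_*(\omega_f\otimes\mathcal{L})$. The Hodge bundle of a family of stable curves is nef \cite{Fuj}, so the claim holds in both cases. Consequently
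\[
\mu_{\min}\big(F(\bm{b})\big)\geq (k-1)\nu/2.
\]

Let $\bm{v}\leq\bm{b}$, and let $L$ be the restriction of $\omega_f^{k-1}(-\sum v_j\sigma_j)$ to a fiber $C$. By \eqref{eq:teich}, $L^2\cong\OO_C(A)$ for a nonzero effective divisor $A$ supported at smooth points. As $C$ is connected and reduced, $L^{-2}$ has no nonzero section, and neither does $L^{-1}$. By duality, $H^1(C,\omega_C\otimes L)=0$.

Let $\bm{e}_j$ be the $j$-th unit vector. Since the sections are disjoint, for $\bm{v}+\bm{e}_j\leq\bm{b}$ we obtain an exact sequence
\[
0\to F(\bm{v}+\bm{e}_j)\to F(\bm{v})\to\sigma_j^*\omega_f^{k+v_j}\to 0.
\]
By \eqref{eq:psi}, $F(\bm{u})/F(\bm{b})$ is thus filtered by line bundles of degrees $\nu(k+v_j)/(a_j+2)$ with $v_j\geq u_j$. The bound follows.
\end{proof}

\subsection{Averaging over strata}
Let $\bm{m}$ be as in Proposition \ref{prop:base}. We want one threshold which, for all $i$ at once, separates the slopes of the jets of order less than $m_i$ at $P_i$ from all the other slopes. A single stratum need not provide it, so we take an average.

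\begin{lemma}
\label{lem:average}
There are integers $u_i\geq m_i$, and a probability measure on the set of integer tuples $\bm{a}$ with $2u_i/(k-1)\leq a_i\leq a_k(m_i)$, with the following property. If $t_i$ is the mean of $1/(a_i+2)$ and $\tau$ is the mean of
\[
\tau(\bm{a}):=\min\left\{c,\ \frac{k+u_1}{a_1+2},\ \dots,\ \frac{k+u_n}{a_n+2}\right\},
\]
then $(k+m_i-1)\,t_i<\tau\leq (k+m_i)\,t_i$ for all $i$.
\end{lemma}

\begin{proof}
We choose the $a_i$ independently. Fix $i$, and write $m=m_i$ and $a=a_k(m)\geq 2$. Unless $(k,m)=(4,1)$, we will arrange that
\begin{equation}
\label{eq:arrange}
(k+m-1)\,t_i<c\leq(k+m)\,t_i \qquad\text{and}\qquad \frac{k+u_i}{a+2}\geq c.
\end{equation}

If $(k+m)/(a+2)\geq c$, which is always so for $k=2$, take $u_i=m$ and $a_i=a$. This works by \eqref{eq:a} and \eqref{eq:ma}.

Otherwise $c=k/3$ and $k(a-2)+3\leq 3m<k(a-1)$, so $k\geq 4$. The number $c/(k+m)$ lies between $1/(a+2)$ and $1/(a+1)$. Let $a_i$ take the values $a-1$ and $a$, with probabilities such that $t_i=c/(k+m)$, and put $u_i:=\lfloor (k-1)(a-1)/2\rfloor$. It suffices to check that $u_i\geq k(a-1)/3$, since this gives both $u_i>m$ and the last inequality in \eqref{eq:arrange}. This is clear when $(k-1)(a-1)$ is even. When it is odd, the condition reads $(k-3)(a-1)\geq 3$. The left side is then odd and positive, and it equals $1$ only for $k=4$ and $a=2$, which forces $m=1$.

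If no index has $(k,m_i)=(4,1)$, then $\tau=c$ and we are done. Otherwise there is exactly one such index $i$. Put $u_i=1$, and let $a_i$ equal $2$ with probability $x>0$ and $1$ with probability $1-x$. Then $t_i=1/3-x/12$ and $\tau=4/3-x/12$, so $4t_i<\tau\leq 5t_i$. For small $x$, the inequalities for the other indices follow from \eqref{eq:arrange}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:base}}
\label{sec:chow}
Fix the data of Lemma \ref{lem:average}, and write $E:=\E^k_{g,n}$ and $M:=|\bm{m}|$.

\smallskip
\noindent\textit{The test class.}
Let $U\subset\ov{\M}_{g,n}$ be the open locus where the unpointed curve $C$ is stable and $H^1(C,\omega_C^k(-\sum u_iP_i))=0$. It contains $\M_{g,n}$, because
\[
\sum u_i\leq (k-1)(3g-4)/2<(k-1)(2g-2).
\]
Over $U$, the $k$-differentials vanishing to orders at least $u_i$, respectively $m_i$, form subbundles $F'\subset F$ of $E$. In particular, $\ov{\H}^k_{g,\bm{m}}$ is irreducible of codimension $M$, and it equals $\P F$ over $U$. The bundle $E/F$ is filtered by the $\LL_i^{k+j}$ with $(i,j)$ in
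\[
I_0:=\{(i,j) : 0\leq j<m_i\},
\]
and $F/F'$ is filtered by the $\LL_i^{k+j}$ with $m_i\leq j<u_i$.

For $\bm{a}$ in the support of the measure, consider the Teichm\"uller curves $B$ of quadratic differentials of type $(\bm{a},1,\dots,1)$. They are dense in $\ov{\M}_{g,n}$ by \eqref{eq:range} and Lemma \ref{lem:dominant}. By Lemma \ref{lem:slope}, with $u_j=0$ at the unmarked zeros, each $B$ maps entirely into $U$, and
\begin{equation}
\label{eq:Fprime}
\mu_{\min}(F'|_B)\geq\nu\,\tau(\bm{a}).
\end{equation}
Choose a limit class $\beta_{\bm{a}}$ of these curves, and let $\beta$ be the mean of the $\beta_{\bm{a}}$. Then $\beta$ is nonnegative on effective divisors, it vanishes on line bundles which are trivial on $U$, and $\beta\cdot\psi_i=t_i$. Put
\[
w:=\sum_{(i,j)\in I_0}(k+j)\,t_i, \qquad \epsilon:=\tau-\max_i\,(k+m_i-1)\,t_i>0.
\]

\smallskip
\noindent\textit{The linear form.}
We turn cycles into divisors by taking fiberwise Chow forms. Let $G\to\ov{\M}_{g,n}$ be the Grassmann bundle of $M$-dimensional subspaces of $E$, with tautological subbundle $S$. Consider the smooth projections
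\[
G\xleftarrow{\ p\ }\P S\xrightarrow{\ q\ }X_n.
\]
For an irreducible $Z\subset X_n$ of codimension $M$, the cycle $p_*q^*Z$ is an effective divisor, possibly zero. It is supported on the subspaces whose projectivization meets $Z$. Write
\[
\OO_G(p_*q^*Z)\cong(\det S^\vee)^{d(Z)}\otimes h(Z),
\]
with $h(Z)$ a line bundle on $\ov{\M}_{g,n}$. By the projection formula, $d(Z)$ and the numerical class of $h(Z)$ depend linearly on the numerical class of $Z$. We show that
\[
\Phi(Z):=\beta\cdot h(Z)-(w+\epsilon)\,d(Z)
\]
has the required signs.

If $Z=\ov{\H}^k_{g,\bm{m}}$, then over $U$ the divisor $p_*q^*Z$ is the Schubert divisor where $\det S\to\det(E/F)$ vanishes. So $d(Z)=1$ and $h(Z)|_U\cong\det(E/F)$, which gives $\Phi(Z)=-\epsilon$.

If $Z$ does not dominate $\ov{\M}_{g,n}$, then $d(Z)=0$ and $h(Z)$ is effective. So $\Phi(Z)\geq 0$.

\smallskip
\noindent\textit{Dominant subvarieties.}
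Finally, let $Z\neq\ov{\H}^k_{g,\bm{m}}$ dominate $\ov{\M}_{g,n}$. Then $d:=d(Z)\geq 1$ is the degree of its general fiber. By complete reducibility for the general linear group, the direct image of $(\det S^\vee)^d$ is a direct summand of $\mathrm{Sym}^d(\bigwedge^ME^\vee)$. Hence an equation of $p_*q^*Z$ has the form $\xi\mapsto\theta(\xi^{\otimes d})$, for $\xi\in\det S$ and some homomorphism
\[
\theta\colon\Big({\textstyle\bigwedge^M}E\Big)^{\otimes d}\longrightarrow h(Z).
\]

Over $U$, let $K$ be the kernel of $\bigwedge^ME\to\det(E/F)$. We claim that $\theta$ is nonzero on $K^{\otimes d}$. For general $x\in U$, the fiber $Z_x$ has codimension $M$ in $\P E_x$ and does not contain $\P F_x$. Choose $v\in\P F_x\setminus Z_x$. Projecting from $v$, one sees that a general $(M-1)$-plane through $v$ misses $Z_x$. Its Pl\"ucker vector $\xi$ lies in $K_x$ and satisfies $\theta(\xi^{\otimes d})\neq 0$. This proves the claim.

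The bundle $K$ is filtered by the $\bigwedge^bF\otimes\bigwedge^{M-b}(E/F)$ with $b\geq 1$. Refining, it is filtered by bundles
\begin{equation}
\label{eq:pieces}
{\textstyle\bigwedge^{M-|I|}}F'\otimes\bigotimes_{(i,j)\in I}\LL_i^{k+j},
\end{equation}
where $I\neq I_0$ is a set of at most $M$ pairs $(i,j)$ with $0\leq j<u_i$. Assign to \eqref{eq:pieces} the weight $(M-|I|)\tau+\sum_{(i,j)\in I}(k+j)t_i$. This sum of $M$ terms arises from $w$ by removing at least one term, each removed term being at most $\tau-\epsilon$, and inserting as many new terms. By Lemma \ref{lem:average}, each new term is at least $\tau$. So the weight is at least $w+\epsilon$.

Now $K^{\otimes d}$ is filtered by tensor products of $d$ bundles \eqref{eq:pieces}. The first step of this filtration on which $\theta$ is nonzero gives a nonzero map $V\to h(Z)|_U$ from one such product $V$. This bundle is a quotient of $F'^{\otimes b}\otimes\bigotimes_i\LL_i^{e_i}$, for nonnegative integers $b,e_i$ which do not depend on $\bm{a}$ and satisfy
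\[
b\tau+\sum_i e_it_i\geq d(w+\epsilon).
\]
The map $V\to h(Z)$ stays nonzero on every $B$ not contained in some proper closed subset. For such $B$, \eqref{eq:psi} and \eqref{eq:Fprime} yield
\[
B\cdot h(Z)\geq\mu_{\min}(V|_B)\geq\nu\Big(b\,\tau(\bm{a})+\sum_i\frac{e_i}{a_i+2}\Big).
\]
Passing to the limit classes and averaging over $\bm{a}$, we get $\beta\cdot h(Z)\geq d(w+\epsilon)$. That is, $\Phi(Z)\geq 0$.
\hfill$\square$

\section{The incidence varieties in genus two}
\label{sec:genus2}

Here $g=2$, and we use the notation of \S\ref{sec:extremality} with $s=0$, so that $Y_n=\ov{\H}^k_{2,n}$.

\begin{proposition}
\label{prop:moves}
For $k\geq 3$ and $1\leq n\leq 2k$, the cycle $Y_n$ is neither rigid nor extremal.
\end{proposition}

\begin{proof}
The hyperelliptic involution of the universal curve over $\ov{\M}_2$ splits the $k$-th Hodge bundle into two eigenbundles. On a curve $y^2=f(x)$ with $\deg f=6$, the decomposition $\mu=\mu^++\mu^-$ reads
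\[
\mu^+=A(x)\Big(\frac{dx}{y}\Big)^k, \quad \mu^-=yA'(x)\Big(\frac{dx}{y}\Big)^k, \qquad \deg A\leq k, \quad \deg A'\leq k-3,
\]
for arbitrary polynomials $A$ and $A'$. A general $\mu^-$ has simple zeros, which include the six Weierstrass points.

Let $\mathcal{V}\subset X_0\times\P^1$ be the open set where $C$ is smooth and $t_0\mu^++t_1\mu^-$ is nonzero with simple zeros. The $n$-tuples of distinct zeros form a finite \'etale cover of $\mathcal{V}$. Its closure in $X_n\times\P^1$ is flat over $\P^1$. Since scaling $\mu^-$ is an automorphism of $X_n$, this family is isomorphic to $Y_n\times\mathbb{G}_m$ where $t_0t_1\neq 0$, and its fiber over $[1:1]$ is $Y_n$. The fiber over $[0:1]$ is thus an effective cycle of class $[Y_n]$. It has a component $Z$ dominating $X_0$ on which $P_1$ is a Weierstrass point. Hence $Y_n$ is not rigid.

Let $\Lambda$ be a general line in a general fiber of $X_0\to\ov{\M}_2$. Over $\Lambda$, the point $P_1$ moves on $Y_n$ and is locally constant on $Z$. So $\rho^*[\Lambda]\cdot\omega_1$ is positive on $Y_n$ and zero on $Z$. The nonzero class $[Z]$ is therefore not proportional to $[Y_n]$, while $[Y_n]-[Z]$ is effective.
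\end{proof}

\begin{proposition}
\label{prop:22}
For $k=2$ and $2\leq n\leq 4$, the cycle $Y_n$ is rigid but not extremal.
\end{proposition}

\begin{proof}
A quadratic differential in genus two is a product of two abelian differentials, so its zeros form two conjugate pairs. Thus $Y_2=Y'+Y''$, where $P_1$ and $P_2$ are conjugate on $Y'$, and $Y''$ is birational to $\M_{2,2}$. Each of $Y_3$ and $Y_4$ has three components, according to which points are conjugate. We show that $Y_n$ is the only effective cycle in its class. This gives rigidity. It also shows that no component has class proportional to $[Y_n]$, so that $Y_n$ is not extremal.

Let $Z$ be effective of class $[Y_2]$. By Lemma \ref{lem:k12}, $\pi_{1*}Z=\pi_{2*}Z=3Y_1$ as cycles. So a component of $Z$ dominating $X_0$ is one of $Y'$, $Y''$ and $D$, and any other component is contracted by both $\pi_1$ and $\pi_2$. Write accordingly
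\[
Z=x'Y'+x''Y''+xD+R.
\]
Pushing forward gives $x'+2x''+x=3$. The curve $\Gamma_{Y'}$ is the graph of the hyperelliptic involution, and $\Gamma_{Y''}$ is the preimage of the graph of an involution of $\P^1$. Hence $\gamma$ takes the values $6,4,-2$ on $Y',Y'',D$, and Lemma \ref{lem:gamma} gives $6x'+4x''-2x=10$. We conclude that
\begin{equation}
\label{eq:R}
x'=1+x, \qquad x''=1-x, \qquad [R]=x\,[Y''-Y'-D].
\end{equation}

Let $B$ be a Teichm\"uller curve of abelian differentials with two simple zeros $\sigma_1,\sigma_2$, and let $\lambda:=\deg f_*\omega_f$. Evaluation along $\sigma_1$ injects the line bundle $f_*\omega_f/\N$ into $\sigma_1^*\omega_f$, so $\lambda\leq 3\nu/2$. The quadratic differentials vanishing on $\sigma_1+\sigma_2$ form the subbundle $\N\otimes f_*\omega_f$, of degree $2\nu+\lambda$. Its projectivization is a ruled surface $T$ mapping to $X_2$, disjoint from $D$.

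Each component of $R$ either lies over the boundary of $\ov{\M}_2$ or is generically a union of fibers $C\times C$ of $\rho$. So the image in $X_0$ of the support of $R$ meets a general plane $|2K_C|$ in finitely many points. By density, we can choose $B$ such that the general fiber of $T\to B$ misses $R$. In the notation of \S\ref{sec:chow} with $M=2$, the curve in $G$ defined by $T$ is then not contained in $p_*q^*R$. Therefore $T\cdot R\geq 0$.

On the other hand, $[Y_2]+[D]=(2\omega_1-\eta)(2\omega_2-\eta)$ by \cite[Thm.~2]{GT2}. Since each $\omega_i$ has degree $\nu/2$ on $B$, we find
\[
T\cdot Y_2=2\nu-(2\nu+\lambda)=-\lambda.
\]
The variety $Y'$ is a bundle of lines over the divisor of conjugate pairs in $\ov{\M}_{2,2}$. That divisor has class $\omega_1+\omega_2-\lambda$ modulo divisors of curves with a separating node \cite[\S3]{CM2}, where $\lambda$ also denotes the Hodge class. Hence $T\cdot Y'=\nu-\lambda$, and
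\[
T\cdot(Y''-Y'-D)=-\lambda-2(\nu-\lambda)=\lambda-2\nu<0.
\]
By \eqref{eq:R}, $x=0$ and $R=0$, so $Z=Y_2$.

Finally, let $n\in\{3,4\}$ and let $Z$ be effective of class $[Y_n]$. By the case $n=2$, the cycles $Z$ and $Y_n$ have the same push-forward $2Y_2$ under every map retaining two points. So the components of $Z$ dominating $X_0$ are components of $Y_n$. Each component of $Y_n$ is the only one sent onto $Y'$ by a suitable such map, hence has coefficient $1$ in $Z$. Then $Z-Y_n$ is effective and numerically trivial, so it is zero.
\end{proof}

\end{document}
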